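\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\Prob}{\mathop{\mathbf{Pr}}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\Inf}{\mathbf{Inf}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Tal}{\mathcal{T}}
\newcommand{\Av}{\mathrm{E}}
\newcommand{\Lap}{\mathrm{L}}
\newcommand{\Gen}{\mathcal{L}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\cube}{\{-1,1\}^n}

\begin{document}

\title{A Talagrand inequality for spin systems of unbounded degree,\\ with applications}
\author{Claude}
\date{Autonomous unpublished manuscript}
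\maketitle

\begin{abstract}
Let $\mu$ be a probability distribution on a finite product space, and let $\Lap_i f$ be the deviation of $f$ from its conditional mean given all coordinates but the $i$th. Koehler, Lifshitz, Minzer and Mossel showed that for Markov random fields of bounded degree, a log-Sobolev inequality implies Talagrand's inequality
\[
 \Var_\mu[f] \le C \sum_{i=1}^n \frac{\|\Lap_i f\|_2^2}{1+\ln(\|\Lap_i f\|_2/\|\Lap_i f\|_1)} .
\]
We remove the bound on the degree: the two inequalities are equivalent whenever the matrix of conditional pair correlations has bounded operator norm. On the Boolean cube we prove a version for discrete derivatives that needs only a bounded Hessian of $\ln\mu$. We also show that a log-Sobolev inequality alone does not suffice, even if all conditional marginals lie in $[1/3,2/3]$. As consequences we obtain KKL and junta theorems for the Sherrington--Kirkpatrick model with $\beta<1/4$ and for long-range ferromagnets at all temperatures above the critical one.
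\end{abstract}

\section{Introduction}

Suppose $n$ voters choose between two candidates, and that they talk to one another first, so their votes are correlated. Must every balanced voting rule have a voter whose chance of deciding the outcome is much larger than $1/n$? For independent votes the answer is yes, by the theorem of Kahn, Kalai and Linial (KKL)~\cite{KKL88}. This paper concerns the case in which each voter may interact with all of the others.

\paragraph{Glauber dynamics.} Let $\Sigma$ be a finite set and let $\mu$ be a probability distribution on $\Sigma^n$, not necessarily of full support. Expectations, norms and inner products are with respect to $\mu$, and random variables are in \textbf{boldface}. Let $\Av_i$ denote conditional expectation given all coordinates but the $i$th, and put $\Lap_i = \mathrm{Id}-\Av_i$. The \emph{Glauber dynamics} resamples each coordinate from its conditional distribution at rate~$1$; its generator is $-\sum_i \Lap_i$.

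\paragraph{The log-Sobolev and Talagrand inequalities.} Write $\Ent[\phi]=\E[\phi\ln\phi]-\E[\phi]\ln\E[\phi]$. The Glauber dynamics satisfies a \emph{log-Sobolev inequality} with constant $R$ if
\begin{equation}\label{eq:lsi}
 \Ent[g^2] \le R\sum_{i=1}^n \|\Lap_i g\|_2^2 \qquad\text{for all } g\colon\Sigma^n\to\R .
\end{equation}
Having $R$ independent of $n$ is a standard way of saying that $\mu$ is at high temperature. Next, define
\[
 \Tal[u] = \frac{\|u\|_2^2}{1+\ln(\|u\|_2/\|u\|_1)}, \qquad \Tal[0]=0 .
\]
We say that \emph{Talagrand's inequality} holds with constant $C$ if
\begin{equation}\label{eq:tal}
 \Var[f] \le C\sum_{i=1}^n \Tal[\Lap_i f] \qquad\text{for all } f\colon\Sigma^n\to\R .
\end{equation}
Talagrand~\cite{Tal94} proved this for product measures on the cube, and it implies the KKL Theorem.

Koehler, Lifshitz, Minzer and Mossel~\cite{KLMM24} showed that \eqref{eq:lsi} implies \eqref{eq:tal} for Markov random fields on graphs of bounded degree whose conditional marginals are bounded below. Their constant grows with the degree. This leaves open whether the implication holds for mean-field and long-range models, for spin glasses, or indeed for every $\mu$.

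Our first theorem replaces the degree by an analytic quantity. For $i\ne j$, let $\Av_{ij}$ denote conditional expectation given all coordinates but $i$ and $j$, and set
\[
 \rho_{ij} = \|\Av_i\Av_j-\Av_{ij}\|_{\mathrm{op}}, \qquad \rho_{ii}=0 .
\]
Thus $\rho_{ij}\in[0,1]$ is the largest correlation between a function of $\bx_i$ and a function of $\bx_j$, over all ways of fixing the other coordinates.

\begin{theorem}\label{thm:general}
Let $\mu$ be any distribution on $\Sigma^n$, and let $K$ be the operator norm of the matrix $(\rho_{ij})$. If \eqref{eq:lsi} holds with constant $R$, then \eqref{eq:tal} holds with
\[
 C = 8R+3(K+K^2)R^2 .
\]
\end{theorem}

Here $K$ need not be small, and the constant does not involve $|\Sigma|$ or a lower bound on the marginals. For a Markov random field of degree $\Delta$ we have $K\le\Delta$, because $\rho_{ij}=0$ for nonadjacent $i,j$. Often $K$ is far smaller. For instance, the hard-core model at fugacity $\lambda$ has $\rho_{ij}\le\lambda/(1+\lambda)$, and so $K\le\lambda\Delta$.

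\paragraph{Spin glasses.} Theorem~\ref{thm:general} ignores the signs of the interactions. This is too wasteful for the Sherrington--Kirkpatrick model, where $K$ has order $\sqrt n$. Our second theorem keeps the signs. For $f\colon\cube\to\R$, let
\[
 \partial_i f(x)=\tfrac12\bigl(f(x^{i\to1})-f(x^{i\to-1})\bigr).
\]
If $\mu$ has full support on $\cube$, its \emph{interaction matrix} at $x$ is $J_{ij}(x)=\partial_i\partial_j\ln\mu(x)$. This matrix is symmetric with zero diagonal. For an Ising model it is the coupling matrix.

\begin{theorem}\label{thm:signed}
Let $\mu$ have full support on $\cube$. Suppose that for every $x$, the largest eigenvalue of $J(x)$ and the Euclidean norm of each row of $J(x)$ are at most $\kappa$. (Both hold if $\|J(x)\|_{\mathrm{op}}\le\kappa$.) Suppose also that
\begin{equation}\label{eq:lsi2}
 \Ent[g^2]\le R\sum_{i=1}^n\|\partial_i g\|_2^2\qquad\text{for all } g .
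\end{equation}
Then every $f\colon\cube\to\R$ satisfies
\[
 \Var[f]\le C\sum_{i=1}^n\Tal[\partial_i f],
\]
where $C$ depends only on $\kappa$ and $R$.
\end{theorem}

No bound on the local fields is assumed. This matters for spin glasses, where they can be of order $\sqrt n$. Hypothesis \eqref{eq:lsi2} is implied by \eqref{eq:lsi}.

\paragraph{On the necessity of the hypotheses.} The log-Sobolev inequality is necessary for Talagrand's inequality, but without some control on the interactions it is not sufficient.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(a)] For every $\mu$, if \eqref{eq:tal} holds with constant $C$, then \eqref{eq:lsi} holds with $R=O(C)$.
\item[(b)] For all large odd $n$ there is a distribution $\mu$ on $\cube$ with the following properties. All single-site conditional probabilities lie in $[1/3,2/3]$, and \eqref{eq:lsi} holds with $R=O(1)$. The majority function is balanced under $\mu$, yet each coordinate is pivotal for it with probability $O(1/n)$.
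\end{enumerate}
\end{theorem}

So the degree bound in~\cite{KLMM24} cannot simply be deleted. On the cube it \emph{can} be deleted when the interactions have bounded order, for example when they are pairwise; see Corollary~\ref{cor:order}.

\subsection{Applications}

We describe the consequences informally here; precise statements are in Section~\ref{sec:apps}. Think of $R$, $K$ and $\kappa$ as constants.

In the setting of either theorem we get a \textbf{KKL Theorem}: every roughly balanced Boolean function has a coordinate of influence $\Omega(\frac{\log n}{n})$. In the setting of Theorem~\ref{thm:general} this gives a \textbf{Coalition Theorem}: some $O(n/\log n)$ voters can force the outcome with probability $99\%$.

If the conditional distributions of $\mu$ also satisfy a Poincar\'e inequality, we get a \textbf{Junta Theorem} in the style of Friedgut~\cite{Fri98}. It says that a Boolean function of total influence at most $I$ is $\eps$-close to a function of $\exp(O(I^2/\eps^2))$ coordinates. This is independent of $n$, but weaker than Friedgut's bound $\exp(O(I/\eps))$ for the uniform distribution. We do not know whether the latter holds here.

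Finally, we combine these results with known log-Sobolev inequalities for \textbf{Ising models}. This covers the Sherrington--Kirkpatrick model for $\beta<1/4$, and ferromagnets with bounded interaction norm and bounded susceptibility in an arbitrary external field.

\subsection{Context and prior work}

\paragraph{Product measures.} The original proofs~\cite{KKL88,Tal94,Fri98} apply hypercontractivity to the derivatives of $f$. Proofs that work directly from the log-Sobolev inequality were given by Rossignol~\cite{Ros06}, by Falik and Samorodnitsky~\cite{FS07}, and by Kelman, Khot, Kindler, Minzer and Safra~\cite{KKKMS21}. All of these use the independence of the coordinates.

\paragraph{Beyond product measures.} O'Donnell and Wimmer~\cite{OW13} extended the KKL Theorem to Schreier graphs whose generating set is closed under conjugation. There the derivatives commute with the semigroup. Cordero-Erausquin and Ledoux~\cite{CL12} gave a general framework based on exact or approximate commutation. The result closest to ours is that of~\cite{KLMM24}, described above. Recently Chen, Chen and Zhang~\cite{CCZ26} used curvature to prove the KKL, Talagrand and Eldan--Gross inequalities for non-product measures; we do not treat the last of these. Graham and Grimmett~\cite{GG06} proved an influence theorem for increasing events under monotonic measures. Their notion of influence is different: it measures the effect of conditioning on a coordinate rather than of changing it.

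\paragraph{Second-order inequalities.} We never commute a derivative past the semigroup. Instead we solve a Poisson equation and bound the second derivatives of the solution in $L^2$. For log-concave measures, this is how Klartag~\cite{Kla09} and Barthe and Klartag~\cite{BK20} bound the variance of a function by negative Sobolev norms of its derivatives. Expanding the square of a discrete generator into two-site terms is a familiar way to prove a spectral gap. See Boudou, Caputo, Dai Pra and Posta~\cite{BCDP06} for Bochner-type identities, and Kassabov~\cite{Kas11} for angles between subspaces. For that purpose the error terms must be small. For our purpose they need only be bounded, since the assumed log-Sobolev inequality absorbs them.

\section{Preliminaries}

\subsection{Gradients, energies and influences}

We treat the two theorems together. Let $\nabla_i$ denote $\Lap_i$ in the setting of Theorem~\ref{thm:general} and $\partial_i$ in the setting of Theorem~\ref{thm:signed}. Let $\nabla_i^*$ be its adjoint in $L^2(\mu)$. For weights $w\in[0,1]^n$, define
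\[
 \Gen_w=\sum_i w_i\nabla_i^*\nabla_i,\qquad \En_w[g]=\la g,\Gen_w g\ra=\sum_i w_i\|\nabla_i g\|_2^2 .
\]
We omit $w$ when all the weights are $1$. Other weights are needed only for the Junta Theorem.

In both settings the log-Sobolev hypothesis reads $\Ent[g^2]\le R\,\En[g]$. Applying it to $1+\eps g$ and letting $\eps\to0$ gives $\Var[g]\le\frac R2\En[g]$. Hence $\Gen$ is invertible on functions of mean zero, with eigenvalues at least $2/R$ there. In particular,
\begin{equation}\label{eq:gap}
 \En[h]\le\tfrac R2\|\Gen h\|_2^2\qquad\text{for all } h .
\end{equation}

For $f$ with values in $\{0,1\}$, the \emph{influence} of coordinate $i$ is $\Inf_i[f]=\|\nabla_i f\|_2^2\le\frac14$. When $\nabla_i=\Lap_i$, this is the expected conditional variance of $f$ in coordinate $i$. When $\nabla_i=\partial_i$, it is a quarter of the probability that $i$ is \emph{pivotal}, meaning that flipping $\bx_i$ changes $f(\bx)$. In both cases $\|\nabla_i f\|_1=2\,\Inf_i[f]$, and therefore
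\begin{equation}\label{eq:boolean}
 \Tal[\nabla_i f]\le\frac{2\,\Inf_i[f]}{\ln(1/\Inf_i[f])} .
\end{equation}

For $\mu$ of full support on the cube, let $p_i(x)$ be the conditional probability that $\bx_i=x_i$, given that the other coordinates agree with $x$. Then
\begin{equation}\label{eq:compare}
 |\Lap_i f|=2(1-p_i)\,|\partial_i f|,\qquad \|\Lap_i f\|_2^2=\E[4p_i(1-p_i)(\partial_i f)^2]\le\|\partial_i f\|_2^2 .
\end{equation}

\subsection{Two elementary lemmas}

The first lemma is a form of the usual Orlicz duality. It says that a spiky function cannot correlate well with a function of small entropy.

\begin{lemma}\label{lem:duality}
All real functions $u,g$ satisfy $\la u,g\ra^2\le5\,\Tal[u]\cdot\bigl(\Ent[g^2]+\|g\|_2^2\bigr)$.
\end{lemma}
\begin{proof}
We may assume $u\neq0$ and $\|g\|_2=1$. Put $H=\Ent[g^2]$ and $r=\|u\|_2/\|u\|_1\ge1$. Since $s(1+\ln s)\ge-e^{-2}$ for all $s\ge0$,
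\[
 (1+\ln r)\E[g^2 1_{g^2>r}]\le\E[g^2(1+\ln g^2)]+e^{-2}\le1.14\,(1+H).
\]
Splitting according to whether $g^2\le r$ gives
\[
 |\la u,g\ra|\le\sqrt r\,\|u\|_1+\|u\|_2\E[g^21_{g^2>r}]^{1/2}\le\frac{\|u\|_2}{\sqrt r}+1.07\sqrt{\Tal[u](1+H)} .
\]
As $r\ge1+\ln r$, the first term is at most $\sqrt{\Tal[u]}$. The lemma follows because $2.07^2<5$.
\end{proof}

The second lemma concerns a single pair of coordinates.

\begin{lemma}\label{lem:angle}
For all $i,j$ and $h$,
\[
 \|\Lap_j\Lap_i h\|_2^2\le\la\Lap_i h,\Lap_j h\ra+\rho_{ij}\|\Lap_i h\|_2\|\Lap_j h\|_2+\rho_{ij}^2\|\Lap_i h\|_2^2 .
\]
\end{lemma}
\begin{proof}
For $i=j$ this is an equality, so let $i\ne j$. By Jordan's lemma on two orthogonal projections, $L^2(\mu)$ is an orthogonal sum of lines and planes that are invariant under $\Av_i$ and $\Av_j$. On each plane, these operators project onto two lines whose angle has some cosine $c\in(0,1)$.

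The common range of $\Av_i$ and $\Av_j$ is orthogonal to each such plane, and it contains the range of $\Av_{ij}$. So $\Av_{ij}$ vanishes on the plane, and hence $c\le\rho_{ij}$. Within the plane, $\Lap_i$ and $\Lap_j$ project onto the two perpendicular lines, whose angle also has cosine $c$. For $h$ in the plane we therefore have
\[
 \|\Lap_j\Lap_i h\|_2=c\|\Lap_i h\|_2,\qquad|\la\Lap_i h,\Lap_j h\ra|=c\|\Lap_i h\|_2\|\Lap_j h\|_2 ,
\]
which gives the claim. For $h$ in one of the invariant lines, $\|\Lap_j\Lap_i h\|_2^2=\la\Lap_i h,\Lap_j h\ra$. For general $h$, sum over the components and apply Cauchy--Schwarz to the middle term.
\end{proof}

\section{Bounding the variance}

For the uniform distribution on the cube, $\sum_{i,j}\|\Lap_j\Lap_i h\|_2^2=\|\Gen h\|_2^2$. The main step of our proof shows that one side of this identity survives, up to a first-order error.

\begin{lemma}\label{lem:main}
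For all $h$ and all $w\in[0,1]^n$,
\begin{equation}\label{eq:second}
 \sum_{i,j}w_iw_j\|\nabla_j\nabla_i h\|_2^2\le A\,\|\Gen_w h\|_2^2+B\,\En_w[h].
\end{equation}
In the setting of Theorem~\ref{thm:general} this holds with $A=1$ and $B=K+K^2$. In the setting of Theorem~\ref{thm:signed} it holds with $A=2e^{4\kappa}$ and $B=2e^{4\kappa}(\kappa+10\kappa^2e^{4\kappa})$.
\end{lemma}

The lemma does not use the log-Sobolev inequality. One may think of it as an integrated lower bound on the curvature, which is allowed to be negative.

\subsection{Proving Lemma~\ref{lem:main}}

\subsubsection{Conditional expectations}

Here $\Gen_w=\sum_iw_i\Lap_i$. Put $a_i=\|\Lap_i h\|_2$. Multiplying Lemma~\ref{lem:angle} by $w_iw_j$ and summing gives
\[
 \sum_{i,j}w_iw_j\|\Lap_j\Lap_i h\|_2^2\le\|\Gen_w h\|_2^2+\sum_{i,j}\rho_{ij}(w_ia_i)(w_ja_j)+\sum_iw_ia_i^2\sum_j\rho_{ij}^2 .
\]
The middle term is at most $K\sum_iw_i^2a_i^2\le K\,\En_w[h]$. Each row of $(\rho_{ij})$ has Euclidean norm at most $K$, so the last term is at most $K^2\En_w[h]$. This proves \eqref{eq:second}.

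\subsubsection{Discrete derivatives: a two-site identity}

If $u$ does not depend on $x_i$, then $\partial_i^*u=x_iu/(2p_i)$. Indeed, for any $g$, the conditional expectation of $g\cdot x_iu/(2p_i)$ given the other coordinates is $u\,\partial_ig$.

Fix $i\ne j$, and abbreviate
\[
 u=\partial_ih,\quad v=\partial_jh,\quad\gamma=\partial_i\partial_jh,\quad s=4J_{ij}x_ix_j,\quad\theta=\tfrac14x_ix_j(1-e^{-s}).
\]
These are all functions of $x$. We claim that
\begin{equation}\label{eq:identity}
 \la\partial_i^*u,\partial_j^*v\ra=\E\bigl[e^{-s}\gamma^2-\theta uv+2\theta\gamma\,(\bx_iu+\bx_jv)\bigr].
\end{equation}

To prove this, condition on all coordinates but $i$ and $j$. Then $J_{ij}$ and $\gamma$ become constants. Let $m(a,b)$ be the conditional probability that $(\bx_i,\bx_j)=(a,b)$, with marginals $m_1(a)$ and $m_2(b)$. We have $p_i=m(a,b)/m_2(b)$ and $p_j=m(a,b)/m_1(a)$. Also $u=u(b)$ and $v=v(a)$ are affine functions with slope $\gamma$. The conditional expectation of $\partial_i^*u\cdot\partial_j^*v$ is thus
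\begin{equation}\label{eq:square}
 \frac14\sum_{a,b}ab\,u(b)v(a)\,\frac{m_1(a)m_2(b)}{m(a,b)} .
\end{equation}
Since the four values of $m$ sum to $1$,
\[
 m_1(a)m_2(b)=m(a,b)\bigl(1-m(-a,-b)\bigr)+m(a,-b)\,m(-a,b).
\]
By the definition of $J_{ij}$, the last product equals $e^{-s}m(a,b)m(-a,-b)$. So the fraction in \eqref{eq:square} is
\[
 1-m(-a,-b)(1-e^{-s}).
\]
The term $1$ contributes $\gamma^2$ to \eqref{eq:square}. In the other term, substitute $(a,b)\to(-a,-b)$, which leaves $s$ and $\theta$ unchanged. Then \eqref{eq:square} becomes
\[
 \gamma^2-\sum_{a,b}m(a,b)\,\theta\,u(-b)v(-a).
\]
Finally, $u(-b)v(-a)=(u-2b\gamma)(v-2a\gamma)=uv-2\gamma(au+bv)+4ab\gamma^2$, and $4ab\,\theta=1-e^{-s}$. This proves \eqref{eq:identity}.

The point of this identity is that the factors $1/p_i$ and $1/p_j$, which may be huge, do not appear on its right-hand side.

\subsubsection{Discrete derivatives: summing over pairs}

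The bound on the rows of $J$ gives $|s|\le4\kappa$. By Taylor's theorem and the inequality $|\sinh y|\le|y|e^{|y|}$,
\[
 |\theta-J_{ij}|=\tfrac14|1-e^{-s}-s|\le2e^{4\kappa}J_{ij}^2,\qquad
 \theta^2e^{s}=\tfrac14\sinh^2(s/2)\le e^{4\kappa}J_{ij}^2 .
\]
It follows that $|(\theta-J_{ij})uv|\le e^{4\kappa}J_{ij}^2(u^2+v^2)$, and that
\[
 |2\theta\gamma(x_iu+x_jv)|\le\tfrac12e^{-s}\gamma^2+2\theta^2e^s(x_iu+x_jv)^2\le\tfrac12e^{-s}\gamma^2+4e^{4\kappa}J_{ij}^2(u^2+v^2).
\]
Putting these bounds into \eqref{eq:identity} yields
\begin{equation}\label{eq:pair}
 \la\partial_i^*\partial_ih,\partial_j^*\partial_jh\ra\ge\E\Bigl[\tfrac12e^{-4\kappa}(\partial_i\partial_jh)^2-J_{ij}\,\partial_ih\,\partial_jh-5e^{4\kappa}J_{ij}^2\bigl((\partial_ih)^2+(\partial_jh)^2\bigr)\Bigr].
\end{equation}

Now multiply by $w_iw_j$ and sum over ordered pairs $i\ne j$. The left side sums to at most $\|\Gen_wh\|_2^2$, since the omitted diagonal terms are nonnegative. On the right side, every term is evaluated at the same point $x$, so we may apply the hypotheses on $J(x)$ inside the expectation:
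\[
 \sum_{i\ne j}w_iw_jJ_{ij}\,\partial_ih\,\partial_jh\le\kappa\sum_iw_i(\partial_ih)^2,\qquad
 \sum_{i\ne j}w_iw_jJ_{ij}^2\bigl((\partial_ih)^2+(\partial_jh)^2\bigr)\le2\kappa^2\sum_iw_i(\partial_ih)^2 .
\]
Since $\partial_i\partial_ih=0$, we conclude that
\[
 \tfrac12e^{-4\kappa}\sum_{i,j}w_iw_j\|\partial_j\partial_ih\|_2^2\le\|\Gen_wh\|_2^2+(\kappa+10\kappa^2e^{4\kappa})\,\En_w[h].
\]
This completes the proof of Lemma~\ref{lem:main}.\qed

\subsection{Deducing Theorems~\ref{thm:general} and~\ref{thm:signed} from Lemma~\ref{lem:main}}

Given $f$ with $\Var[f]>0$, let $h$ solve $\Gen h=f-\E[f]$. Then
\[
 \Var[f]=\|\Gen h\|_2^2=\la f,\Gen h\ra=\sum_i\la\nabla_if,\nabla_ih\ra .
\]
By Lemma~\ref{lem:duality} and Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
 \Var[f]^2\le5\Bigl(\sum_i\Tal[\nabla_if]\Bigr)\Bigl(\sum_i\Ent[(\nabla_ih)^2]+\En[h]\Bigr).
\end{equation}
Apply the log-Sobolev inequality to each $\nabla_ih$, and then use Lemma~\ref{lem:main} and \eqref{eq:gap}. This bounds the last factor in \eqref{eq:cs} by
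\[
 R\sum_{i,j}\|\nabla_j\nabla_ih\|_2^2+\En[h]\le RA\|\Gen h\|_2^2+(RB+1)\En[h]\le R\bigl(A+\tfrac12+\tfrac12BR\bigr)\Var[f].
\]
Dividing by $\Var[f]$, we obtain
\[
 \Var[f]\le5R\bigl(A+\tfrac12+\tfrac12BR\bigr)\sum_i\Tal[\nabla_if].
\]
Substituting the values of $A$ and $B$ proves both theorems.\qed

\subsection{Proving Theorem~\ref{thm:sharp}}

\paragraph{The converse implication.} We use a theorem of Hermon and Peres~\cite{HP18} on finite irreducible reversible chains. Suppose that $\|f\|_2^2\ln(1/\delta)\le M\,\En[f]$ for every $f$ supported on a set of measure $\delta\le\frac12$. Then the log-Sobolev inequality holds with constant $O(M)$.

Assume \eqref{eq:tal}, which implies irreducibility. Let $f$ be supported on a set $S$ of measure $\delta\le\frac12$, and put $q=\Av_i1_S$. We claim that
\[
 \Av_i|\Lap_if|\le\sqrt{8q\,\Av_i[(\Lap_if)^2]} .
\]
Where $q>\frac12$ this follows from Cauchy--Schwarz. Where $q\le\frac12$, it follows from the two bounds $\Av_i|\Lap_if|\le2\Av_i|f|\le2\sqrt{q\,\Av_i[f^2]}$ and $\Av_i[(\Lap_if)^2]\ge(1-q)\Av_i[f^2]$.

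Averaging gives $\|\Lap_if\|_1\le\sqrt{8\delta}\,\|\Lap_if\|_2$. So the denominator of $\Tal[\Lap_if]$ is at least $\max\{1,\,1+\frac12\ln\frac1{8\delta}\}\ge\frac13\ln\frac1\delta$. Since $\Var[f]\ge\frac12\|f\|_2^2$, we may take $M=6C$. This proves~(a).

\paragraph{A thin barrier.} For~(b), we lower the uniform measure near the boundary of majority. Let $|x|$ be the number of $1$'s in $x$. For $0\le k\le n$ put
\[
 d(k)=|k-\tfrac n2|-\tfrac12,\qquad\omega_k=\min\{1,\,2^{d(k)}/\sqrt n\},\qquad\mu(x)=\omega_{|x|}\,2^{-n}/Z ,
\]
where $Z$ is the normalizing constant. Only $O(\log n)$ levels have $\omega_k<1$, so $\frac12\le Z\le1$ for large $n$.

Consecutive weights differ by a factor of at most $2$, so the conditional probabilities lie in $[1/3,2/3]$. Majority is balanced because $\mu(-x)=\mu(x)$. A coordinate can be pivotal only when $|x|=(n\pm1)/2$. These two levels have uniform measure $O(1/\sqrt n)$ and weight $1/\sqrt n$, so they have $\mu$-measure $O(1/n)$.

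It remains to prove \eqref{eq:lsi}. Let $b_k=\binom nk2^{-n}$ and $\pi_k=\omega_kb_k/Z$. Given $g$, let $e_k$ be the average of $(g(x)-g(y))^2$ over the cube edges between levels $k$ and $k+1$. By \eqref{eq:compare}, the Glauber energy is within universal constant factors of
\[
 D=\sum_{k=0}^{n-1}c_ke_k,\qquad\text{where } c_k=\pi_k(n-k)=\Theta\bigl(\pi_{k+1}(k+1)\bigr).
\]
Let $\E_k$ and $\Ent_k$ refer to the uniform distribution on level $k$, and put $F(k)=\E_k[g^2]^{1/2}$. By the chain rule,
\begin{equation}\label{eq:chain}
 \Ent[g^2]=\sum_k\pi_k\Ent_k[g^2]+\Ent_\pi[F^2].
\end{equation}
We show that each of the two terms is $O(D)$.

\paragraph{Entropy within the levels.} Let $0<k<n$ and $t=k(n-k)/n^2$. The log-Sobolev inequality of Lee and Yau~\cite{LY98} for the slice states that
\[
 \Ent_k[g^2]\le O\bigl(n\,t\ln(1/t)\bigr)\cdot\E\bigl[(g(\bx)-g(\by))^2\bigr],
\]
where $(\bx,\by)$ is a uniformly random pair at Hamming distance $2$ in level $k$. We can pass from $\bx$ to $\by$ through their common neighbor in level $k+1$, or through the one in level $k-1$. Each step is then a uniformly random edge between the two levels. Hence $\Ent_k[g^2]\le O(n)\min\{e_k,e_{k-1}\}$. Since $\max\{k,n-k\}\ge n/2$, this gives
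\[
 \pi_k\Ent_k[g^2]=O(c_ke_k+c_{k-1}e_{k-1}).
\]
So the first term of \eqref{eq:chain} is $O(D)$.

\paragraph{Entropy between the levels.} By the triangle inequality, $(F(k+1)-F(k))^2\le e_k$. Call the step from $k$ to $k+1$ \emph{low} if $\min\{\omega_k,\omega_{k+1}\}<1$. Write $F=F_1+F_2$, where $F_2(0)=0$, the function $F_2$ changes only on low steps, and $F_1$ changes only on the other steps.

On a low step we have $b_k=\Theta(1/\sqrt n)$, and hence $c_k=\Theta(2^{d(k)})$. So $\sum_{\text{low}}1/c_k=O(1)$, and Cauchy--Schwarz gives $\|F_2\|_\infty^2=O(D)$.

On every other step, $c_k\ge b_k(n-k)$. The log-Sobolev inequality for the uniform cube~\cite{Gro75}, applied to $x\mapsto F_1(|x|)+a$, therefore gives $\sup_{a\in\R}\Ent_b[(F_1+a)^2]=O(D)$.

To combine the two pieces, let $\|\cdot\|_{N,\nu}$ be the Orlicz norm with $N(y)=y^2\ln(1+y^2)$ on a probability space with measure $\nu$. Bobkov and G\"otze~\cite[Prop.~4.1]{BG99} showed that $\sup_a\Ent_\nu[(G+a)^2]$ and $\|G-\E_\nu G\|_{N,\nu}^2$ agree up to universal constant factors. The second quantity is in turn comparable to $\inf_c\|G-c\|_{N,\nu}^2$. Since $\pi\le2b$, we get
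\[
 \Ent_\pi[F^2]^{1/2}\le O(1)\inf_c\|F-c\|_{N,\pi}\le O(1)\Bigl(\inf_c\|F_1-c\|_{N,b}+\|F_2\|_\infty\Bigr)=O(\sqrt D).
\]
This bounds the second term of \eqref{eq:chain} and proves~(b).\qed

\section{Applications}\label{sec:apps}

In Sections~\ref{sec:kkl} and~\ref{sec:junta}, hidden constants may depend on $R$ and on $K$ or $\kappa$.

\subsection{KKL and small coalitions}\label{sec:kkl}

\begin{theorem}\label{thm:kkl}
In the setting of Theorem~\ref{thm:general} or~\ref{thm:signed}, every $\{0,1\}$-valued $f$ satisfies
\[
 \sum_i\frac{\Inf_i[f]}{\ln(1/\Inf_i[f])}\ge\Omega(\Var[f])\qquad\text{and}\qquad\max_i\Inf_i[f]\ge\Omega\Bigl(\frac{\ln n}{n}\Bigr)\Var[f].
\]
\end{theorem}
\begin{proof}
The first statement follows from the two theorems and \eqref{eq:boolean}. The second is clear if some influence exceeds $n^{-1/2}$. Otherwise every denominator in the first statement is at least $\frac12\ln n$, and the second follows.
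\end{proof}

The greedy argument of~\cite{KKL88}, also used in~\cite{KLMM24}, now produces small controlling coalitions.

\begin{corollary}
In the setting of Theorem~\ref{thm:general}, let $0<\eps<\frac12$ and let $f\colon\Sigma^n\to\{0,1\}$ satisfy $\E[f]\ge\eps$. There is a set $S$ of $O(\ln(1/\eps)\cdot n/\ln n)$ coordinates such that, with probability at least $1-\eps$ over $\bx\sim\mu$, the coordinates of $\bx$ in $S$ can be overwritten so as to make $f$ equal to~$1$.
\end{corollary}
\begin{proof}
Let $f_S(x)$ be the maximum of $f$ over all ways of overwriting the coordinates in $S$. Put $q=\Av_if_S$. Wherever $q>0$ we have $f_{S\cup\{i\}}=1$, so
\[
 \E[f_{S\cup\{i\}}]-\E[f_S]\ge\E[q(1-q)]=\Inf_i[f_S].
\]
By Theorem~\ref{thm:kkl}, adding the best coordinate to $S$ increases $\alpha=\E[f_S]$ by $\Omega(\alpha(1-\alpha)\frac{\ln n}{n})$. The stated number of steps takes $\alpha$ from $\eps$ to $1-\eps$.
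\end{proof}

\subsection{A Junta Theorem}\label{sec:junta}

Say that $\mu$ has \emph{conditional Poincar\'e constant} $P$ if
\begin{equation}\label{eq:pinned}
 \bigl\|g-\E[g\mid\bx_T]\bigr\|_2^2\le P\sum_{i\notin T}\|\nabla_ig\|_2^2\qquad\text{for all } g\text{ and all } T\subseteq[n].
\end{equation}
This holds if the Poincar\'e inequality with constant $P$ survives the fixing of any set of coordinates.

\begin{theorem}\label{thm:junta}
In the setting of Theorem~\ref{thm:general} or~\ref{thm:signed}, assume \eqref{eq:pinned}. Let $f$ be $\{0,1\}$-valued with $\sum_i\Inf_i[f]\le I$, where $I\ge1$, and let $0<\eps<1$. Then there is a $\{0,1\}$-valued function $f'$ of at most $\exp(O(I^2/\eps^2))$ coordinates such that $\Prob[f(\bx)\ne f'(\bx)]\le\eps$. The hidden constant also depends on $P$.
\end{theorem}
\begin{proof}
Let $\delta,\eta\in(0,1)$ be chosen later, and let $T=\{i:\Inf_i[f]\ge\delta\}$. Then $|T|\le I/\delta$. Smoothing $f$ with the full dynamics could transfer influence out of $T$, so we slow down the coordinates in $T$. Put $w_i=\eta$ for $i\in T$ and $w_i=1$ otherwise. Let $h$ solve $h+\Gen_wh=f$, and set
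\[
 X=\la f,\Gen_wh\ra=\En_w[h]+\|\Gen_wh\|_2^2 .
\]
By \eqref{eq:pinned},
\begin{equation}\label{eq:close}
 \bigl\|f-\E[f\mid\bx_T]\bigr\|_2^2\le2\|f-h\|_2^2+2P\,\En_w[h]\le2(1+P)X .
\end{equation}

To bound $X$, write
\[
 X=\eta\sum_{i\in T}\la\nabla_if,\nabla_ih\ra+\sum_{i\notin T}\la\nabla_if,\nabla_ih\ra .
\]
By Cauchy--Schwarz, the first term is at most $\sqrt{\eta I\,\En_w[h]}\le\sqrt{\eta IX}$. For the second term, note that $w_iw_j\ge\eta$ whenever $i\notin T$. So the log-Sobolev inequality and Lemma~\ref{lem:main} give
\[
 \sum_{i\notin T}\bigl(\Ent[(\nabla_ih)^2]+\|\nabla_ih\|_2^2\bigr)\le\frac R\eta\sum_{i,j}w_iw_j\|\nabla_j\nabla_ih\|_2^2+X\le\frac{\Lambda X}{\eta},
\]
where $\Lambda=R(A+B)+1$. Also $\sum_{i\notin T}\Tal[\nabla_if]\le2I/\ln(1/\delta)$ by \eqref{eq:boolean}. By Lemma~\ref{lem:duality} and Cauchy--Schwarz, the second term is at most $\sqrt{10\Lambda IX/(\eta\ln(1/\delta))}$. Hence
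\[
 X\le2\eta I+\frac{20\Lambda I}{\eta\ln(1/\delta)} .
\]

Now choose $\eta=\eps/(16(1+P)I)$ and $\ln(1/\delta)=10\Lambda/\eta^2$. Then $X\le4\eta I$, so \eqref{eq:close} is at most $\eps/2$. Moreover $|T|\le\exp(O(I^2/\eps^2))$. Finally, let $f'$ be $q=\E[f\mid\bx_T]$ rounded to the nearer of $0$ and $1$. Then
\[
 \Prob[f\ne f']=\E[\min\{q,1-q\}]\le2\E[q(1-q)]=2\|f-q\|_2^2\le\eps .\qedhere
\]
\end{proof}

\subsection{Ising models and interactions of bounded order}

The \emph{Ising model} with coupling matrix $J$ (symmetric, with zero diagonal) and external field $z\in\R^n$ is the distribution $\mu(x)\propto\exp(\frac12x^{\top}Jx+z^{\top}x)$ on $\cube$. Let $\chi(J)=\max_i\sum_j\E[\bx_i\bx_j]$, computed with $z=0$, be its \emph{susceptibility}. We use three known results.
\begin{enumerate}
\item[(i)] If $\lambda_{\max}(J)-\lambda_{\min}(J)\le1-\delta$ and $z=0$, then \eqref{eq:lsi2} holds with $R=O(1/\delta)$ (Bauerschmidt and Bodineau~\cite{BB19}).
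\item[(ii)] Under the same condition on $J$, and for every $z$, we have $\Var[g]\le\delta^{-1}\sum_i\|\Lap_ig\|_2^2$ (Eldan, Koehler and Zeitouni~\cite{EKZ22}).
\item[(iii)] If $J$ has nonnegative entries, $\|J\|_{\mathrm{op}}\le\kappa$ and $\chi(J)\le\chi$, then \eqref{eq:lsi2} holds for every $z$, with $R$ depending only on $\kappa$ and $\chi$ (Bauerschmidt and Dagallier~\cite{BD24}).
\end{enumerate}

\begin{corollary}\label{cor:ising}
Let $\mu$ be an Ising model as in \textup{(i)} or \textup{(iii)}. Then the conclusions of Theorems~\ref{thm:signed}, \ref{thm:kkl} and~\ref{thm:junta} hold with $\nabla_i=\partial_i$. The constants depend only on $\delta$ in the first case, and only on $\kappa$ and $\chi$ in the second.
\end{corollary}
\begin{proof}
In case (i) we have $\|J\|_{\mathrm{op}}\le1$, because $J$ has trace zero. So Theorem~\ref{thm:signed} applies in both cases.

To check \eqref{eq:pinned}, note that fixing some coordinates replaces $J$ by a principal submatrix and changes the field. This does not increase $\lambda_{\max}-\lambda_{\min}$ or the operator norm. In case (iii) it does not increase $\chi$ either, by Griffiths' inequality. Thus \eqref{eq:pinned} follows from (ii) and \eqref{eq:compare} in the first case, and from (iii) in the second.
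\end{proof}

In the Sherrington--Kirkpatrick model, the entries $J_{ij}$ for $i<j$ are independent centered Gaussians of variance $\beta^2/n$. Here $\lambda_{\max}(J)-\lambda_{\min}(J)\to4\beta$ in probability. So for fixed $\beta<1/4$, with probability $1-o(1)$ over the couplings, \emph{every} $f\colon\cube\to\{0,1\}$ has a coordinate $i$ with
\[
 \Prob_{\bx\sim\mu}[i\text{ is pivotal for }f\text{ at }\bx]\ge c(\beta)\,\Var_\mu[f]\,\frac{\ln n}{n}.
\]
The restriction on $\beta$ enters this statement only through the log-Sobolev inequality, since $\|J\|_{\mathrm{op}}$ is bounded at every fixed temperature.

Case (iii) includes ferromagnets on finite subsets of $\mathbb{Z}^d$ with summable translation-invariant couplings of arbitrary range, at every temperature above the critical one. The susceptibility is bounded there by the theorem of Aizenman, Barsky and Fern\'andez~\cite{ABF87}.

We end by showing that, for binary Markov random fields with bounded marginals, the degree bound can be replaced by a bound on the order of the interactions.

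\begin{corollary}\label{cor:order}
Let $\mu$ have full support on $\cube$. Suppose that $\ln\mu$ is a polynomial of degree at most $t$, and that $p_i(x)\ge b>0$ for all $i$ and $x$. Then \eqref{eq:lsi} implies \eqref{eq:tal}, with $C$ depending only on $R$, $t$ and $b$.
\end{corollary}
\begin{proof}
The multilinear polynomial $\varphi=\partial_i\ln\mu$ has degree at most $t-1$. It is bounded in absolute value by $M=\frac12\ln(1/b)$ on $\cube$, and hence on $[-1,1]^n$. Fix $x\in\cube$ and $S\subseteq[n]$. Let $Q(y)$ be the value of $\varphi$ at the point obtained from $x$ by multiplying the coordinates in $S$ by $y$. Markov's inequality for polynomials gives
\[
 \Bigl|\sum_{j\in S}x_jJ_{ij}(x)\Bigr|=|Q'(1)|\le(t-1)^2M .
\]
Apply this once to the positive terms and once to the negative terms. It follows that every row of $J(x)$ has $\ell^1$ norm at most $\kappa=2(t-1)^2M$, and so $\|J(x)\|_{\mathrm{op}}\le\kappa$.

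By \eqref{eq:compare}, the inequality \eqref{eq:lsi} implies \eqref{eq:lsi2}, so Theorem~\ref{thm:signed} applies. Finally, \eqref{eq:compare} gives $2b|\partial_if|\le|\Lap_if|\le2|\partial_if|$. Hence $\Tal[\partial_if]\le C(b)\,\Tal[\Lap_if]$, which proves \eqref{eq:tal}.
\end{proof}

\begin{thebibliography}{KKKMS21}\small

\bibitem[ABF87]{ABF87} M.~Aizenman, D.~Barsky, and R.~Fern\'andez. The phase transition in a general class of Ising-type models is sharp. \emph{J. Stat. Phys.}, 47, 1987.

\bibitem[BB19]{BB19} R.~Bauerschmidt and T.~Bodineau. A very simple proof of the LSI for high temperature spin systems. \emph{J. Funct. Anal.}, 276, 2019.

\bibitem[BCDP06]{BCDP06} A.-S.~Boudou, P.~Caputo, P.~Dai Pra, and G.~Posta. Spectral gap estimates for interacting particle systems via a Bochner-type identity. \emph{J. Funct. Anal.}, 232, 2006.

\bibitem[BD24]{BD24} R.~Bauerschmidt and B.~Dagallier. Log-Sobolev inequality for near critical Ising models. \emph{Comm. Pure Appl. Math.}, 77, 2024.

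\bibitem[BG99]{BG99} S.~Bobkov and F.~G\"otze. Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. \emph{J. Funct. Anal.}, 163, 1999.

\bibitem[BK20]{BK20} F.~Barthe and B.~Klartag. Spectral gaps, symmetries and log-concave perturbations. \emph{Bull. Hellenic Math. Soc.}, 64, 2020.

\bibitem[CCZ26]{CCZ26} Z.~Chen, Z.~Chen, and X.~Zhang. Discrete isoperimetric inequalities via curvature. arXiv:2609.24687, 2026.

\bibitem[CL12]{CL12} D.~Cordero-Erausquin and M.~Ledoux. Hypercontractive measures, Talagrand's inequality, and influences. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math.~2050, 2012.

\bibitem[EKZ22]{EKZ22} R.~Eldan, F.~Koehler, and O.~Zeitouni. A spectral condition for spectral gap: fast mixing in high-temperature Ising models. \emph{Probab. Theory Related Fields}, 182, 2022.

\bibitem[Fri98]{Fri98} E.~Friedgut. Boolean functions with low average sensitivity depend on few coordinates. \emph{Combinatorica}, 18, 1998.

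\bibitem[FS07]{FS07} D.~Falik and A.~Samorodnitsky. Edge-isoperimetric inequalities and influences. \emph{Combin. Probab. Comput.}, 16, 2007.

\bibitem[GG06]{GG06} B.~Graham and G.~Grimmett. Influence and sharp-threshold theorems for monotonic measures. \emph{Ann. Probab.}, 34, 2006.

\bibitem[Gro75]{Gro75} L.~Gross. Logarithmic Sobolev inequalities. \emph{Amer. J. Math.}, 97, 1975.

\bibitem[HP18]{HP18} J.~Hermon and Y.~Peres. A characterization of $L_2$ mixing and hypercontractivity via hitting times and maximal inequalities. \emph{Probab. Theory Related Fields}, 170, 2018.

\bibitem[Kas11]{Kas11} M.~Kassabov. Subspace arrangements and property~T. \emph{Groups Geom. Dyn.}, 5, 2011.

\bibitem[KKKMS21]{KKKMS21} E.~Kelman, S.~Khot, G.~Kindler, D.~Minzer, and M.~Safra. Theorems of KKL, Friedgut, and Talagrand via random restrictions and log-Sobolev inequality. In \emph{Proc. ITCS}, 2021.

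\bibitem[KKL88]{KKL88} J.~Kahn, G.~Kalai, and N.~Linial. The influence of variables on Boolean functions. In \emph{Proc. FOCS}, 1988.

\bibitem[Kla09]{Kla09} B.~Klartag. A Berry--Esseen type inequality for convex bodies with an unconditional basis. \emph{Probab. Theory Related Fields}, 145, 2009.

\bibitem[KLMM24]{KLMM24} F.~Koehler, N.~Lifshitz, D.~Minzer, and E.~Mossel. Influences in mixing measures. In \emph{Proc. STOC}, 2024.

\bibitem[LY98]{LY98} T.-Y.~Lee and H.-T.~Yau. Logarithmic Sobolev inequality for some models of random walks. \emph{Ann. Probab.}, 26, 1998.

\bibitem[OW13]{OW13} R.~O'Donnell and K.~Wimmer. KKL, Kruskal--Katona, and monotone nets. \emph{SIAM J. Comput.}, 42, 2013.

\bibitem[Ros06]{Ros06} R.~Rossignol. Threshold for monotone symmetric properties through a logarithmic Sobolev inequality. \emph{Ann. Probab.}, 34, 2006.

\bibitem[Tal94]{Tal94} M.~Talagrand. On Russo's approximate zero-one law. \emph{Ann. Probab.}, 22, 1994.

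\end{thebibliography}

\end{document}
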